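# Convergence to rigidly rotating states for scale-invariant 2D Euler flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $m$-fold symmetric scale-invariant solutions of the 2D Euler equation in the whole well-posed range $m\ge3$. If the initial angular vorticity has one-sided limits everywhere, we prove that the solution converges strongly, modulo rotation, to a single explicit rigidly rotating state. We also prove rates of convergence and describe the generic limit. The proof uses a monotone quantity that survives at $m=3$, and a gradient structure for the motion of sectors.

## 1. Introduction

Let $m\ge3$, $L=2\pi/m$ and $\mathbb T=\mathbb R/L\mathbb Z$. An $m$-fold symmetric vorticity $\omega(t,r,\theta)=g(t,\theta)$ solves the Euler equation when

$$g_t+2Gg_\theta=0,\qquad G_{\theta\theta}+4G=g\qquad\text{on }\mathbb T.\tag{1}$$

Elgindi and Jeong [EJ1] proved that every $g_0\in L^\infty(\mathbb T)$ generates a unique global solution $g\in L^\infty_{t,\theta}\cap C_tL^1_\theta$. It is given by

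$$g(t,\chi(t,a))=g_0(a),\qquad \partial_t\chi=2G(t,\chi),\qquad\chi(0,a)=a.$$

We write $J=\partial_a\chi$, and $\bar g$ for the mean of $g_0$. A function is *regulated* if it has one-sided limits at every point, or equivalently if it is a uniform limit of step functions. Continuous functions and $BV$ functions are regulated.

### Previous results

* **The case $m\ge4$.** Elgindi, Murray and Said [EMS] proved that either $g(t)\rightharpoonup\bar g$ or a certain expanding set is finite. In the second case, regulated solutions approach a step profile $g_\infty(t,\cdot)$ that depends on time. They also classify steady and rotating step profiles. They do not show that the widths of the sectors of $g_\infty(t,\cdot)$ converge, or that $g_\infty$ rotates rigidly.
* **The case $m=3$.** Cao, Fan and Qin [CFQ] proved gradient growth for nonconstant $W^{1,p}$ data, $p>1$. For $BV$ data whose derivative is a summable sum of atoms and one-signed pieces on disjoint arcs, they proved that every $\omega$-limit profile has a purely atomic derivative, possibly with infinitely many atoms. They also classified the orbits with at most three jumps. These results do not give convergence, even for smooth data.
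* **Sectors.** Elgindi and Jeong [EJ2, §4] studied convergence to a rotating state for patches with two sectors per period and $m=4$. They suggested that convergence should hold for any finite number of sectors.
* **Rough data.** For $m\ge4$, Suleiman [Su] constructed bounded data whose weak-$*$ limit set is infinite-dimensional. So convergence requires some hypothesis beyond boundedness.

The paper [EMS] also proves generic gradient growth for planar flows. That direction was taken further by Alazard and Said [AS], and we do not pursue it.

### New results

Let $q=(q_1,\dots,q_{2n})$ satisfy $(-1)^j(q_j-\bar g)>0$. Proposition 8 below gives exactly one pair $(\Omega,V)$ with $V>0$ such that the numbers $\ell_j^*\in(0,\pi)$ defined by

$$\cot\ell_j^*=(-1)^j\,\frac{q_j-2\Omega}{2V}\tag{2}$$

satisfy $\sum\ell_j^*=L$ and $\sum q_j\ell_j^*=L\bar g$. Let $h[q,\bar g]$ take the values $q_1,\dots,q_{2n}$ on consecutive intervals of lengths $\ell^*_1,\dots,\ell^*_{2n}$, starting at $0$. Then $h[q,\bar g](\theta-\Omega t)$ solves (1). We call these profiles, together with the constants, *rotating states*.

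**Theorem 1 (convergence).** *Let $m\ge3$ and $g_0\in L^\infty(\mathbb T)$. All limits are as $t\to+\infty$.*

**(I)** *If $g(t)\rightharpoonup\bar g$ and $g_0$ is regulated, then $g(t)\to\bar g$ in $L^p$ for all $p<\infty$.*

**(II)** *If $g(t)\not\rightharpoonup\bar g$, then $\{a:J(t,a)\not\to0\}$ is a nonempty finite set $\{a_1<\dots<a_n\}$. If $g_0$ has one-sided limits at these points, then*

$$g_0(a_i-)>\bar g>g_0(a_i+)\qquad(1\le i\le n).$$

*Moreover, with $q=(g_0(a_1+),g_0(a_2-),\dots,g_0(a_n+),g_0(a_1-))$ and $\beta(t)=\chi(t,a_1)$,*

$$\|g(t,\cdot+\beta(t))-h[q,\bar g]\|_{L^p}\to0\quad(p<\infty),\qquad \beta'(t)\to\Omega.$$

*In particular, every regulated solution converges strongly, modulo rotation, to one rotating state.*

For $m\ge4$, the main new assertion is convergence to a single rotating state. For $m=3$, the finiteness in (II) and relaxation for general regulated data are new as well. Two consequences hold for all $m\ge3$:

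* Every continuous solution converges strongly to its mean.
* Every regulated solution that is periodic, quasi-periodic or merely recurrent in $L^1$ modulo rotation is a translate of a rotating state.

Negative times are covered by the symmetry $g\mapsto-g(-t,\cdot)$.

**Theorem 2 (rates).** *Let $m\ge3$ and $0<\alpha\le1$.*

**(a)** *In case (II), suppose that $|g_0(a_i\pm r)-g_0(a_i\pm)|\le Cr^\alpha$ for all $i$ and all small $r>0$. Then there are $\gamma>0$ and $\beta_0\in\mathbb R$ such that*

$$\|g(t)-h[q,\bar g](\cdot-\Omega t-\beta_0)\|_{L^1}\le Ce^{-\gamma t}\qquad(t\ge0).$$

**(b)** *If $g_0\in C^{0,\alpha}(\mathbb T)$ is nonconstant, then for $t\ge1$,*

$$c\,t^{-1}\le\|g(t)-\bar g\|_{L^1}\le C\,t^{-\alpha^2/((1+\alpha)(2+3\alpha))}.$$

We do not claim that the upper exponent in (b) is optimal.

**Theorem 3 (generic limits).** *Let $m\ge3$.*

**(a)** *The limit is nonconstant for a set of regulated data that is open and dense in the uniform norm.*

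**(b)** *Fix any finite list of values, not all equal. For Lebesgue-almost every choice of sector widths, the step solution with these values converges exponentially to a rotating state with exactly two jumps per period.*

For a patch made of finitely many sectors, $g_0$ takes the values $0$ and $1$, so strong convergence to $\bar g\in(0,1)$ is impossible. By Theorems 1 and 2 and formula (2), every such solution converges exponentially to a rotating union of equal, equally spaced sectors. This confirms the expectation in [EJ2].

**Method.** Section 2 follows the expanding-set strategy of [EMS]. They follow the sign of $G_\theta$ along particles, which needs a kernel positivity that fails for $m=3$. We follow the sign of a primitive of $g-\bar g$ instead. Section 3 shows that the cotangents of the sector widths obey a gradient flow for a Lorentzian metric, and that the velocity of this flow is spacelike or zero. This gives a strict Lyapunov function.

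**Conventions.** Constants $c,C>0$ may depend on $m$ and $g_0$. The mean over $\mathbb T$ is $\langle\cdot\rangle$, and $v=G_\theta$. We have $G=K*g$, where

$$K(\theta)=\frac{\cos(2\theta-L)}{4\sin L}\qquad(0\le\theta\le L).$$

Indeed, $K''+4K=0$ on $(0,L)$, $K(0)=K(L)$ and $K'(0)-K'(L)=1$. Hence

$$\|G\|_{C^1}\le C\|g\|_{L^1}.\tag{3}$$

In particular $v$ is bounded and jointly continuous, $\chi$ is $C^1$, and $\dot J=2v(t,\chi)J$. Equation (1) can be written as

$$g_t+(2Gg)_\theta=2vg=(v^2+4G^2)_\theta,\tag{4}$$

so the mean is conserved. Since $g(t,\theta+\bar gt/2)-\bar g$ is again a solution, **we assume $\bar g=0$ and $g_0\ne0$ in Sections 2, 4 and 5.** Then $\langle G\rangle=0$ and

$$\nu(t):=\langle v^2\rangle^{1/2}>0.$$

## 2. A monotone quantity for every $m\ge3$

Let $w$ be the mean-zero primitive of $g$. Put $k=v-w$ and $W(t,a)=w(t,\chi(t,a))$. In equations along a trajectory, Eulerian quantities are evaluated at $(t,\chi(t,a))$.

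**Lemma 4.** *Let $Q=3\nu^2-4\langle G^2\rangle-4G^2-k^2$. Then $Q\ge\max(\nu^2/2,\,k^2)$, and along every trajectory*

$$\dot W=2vW-W^2-Q,\qquad \frac{d}{dt}\frac WJ=-\frac{W^2+Q}{J}<0.\tag{5}$$

*Moreover, $\nu$ is bounded and Lipschitz in time, and $\langle w^2\rangle\le\nu^2$.*

*Proof.* Integrate (4) in $\theta$. The constant of integration is determined by $\langle w\rangle=0$ and $\langle Gg\rangle=-\nu^2+4\langle G^2\rangle$. This gives

$$w_t+2Gw_\theta=v^2+4G^2-3\nu^2+4\langle G^2\rangle=v^2-k^2-Q=2vw-w^2-Q.$$

Thus $w$ is uniformly Lipschitz in $(t,\theta)$, and the first equation in (5) holds for almost every label. Its right side is continuous, so its integrated form holds for every label. The second identity follows from $\dot J=2vJ$.

Write $v=\sum_{j\ne0}\hat v_je^{ijm\theta}$. The functions $G$ and $k$ have mean zero, with $G_\theta=v$ and $k_{\theta\theta}=-4v$. Parseval, Cauchy–Schwarz and $m\ge3$ give

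$$4\langle G^2\rangle\le\frac4{m^2}\nu^2\le0.45\,\nu^2,\qquad 4G^2\le\frac{4\pi^2}{3m^2}\nu^2\le1.47\,\nu^2,\qquad k^2\le\frac{16\pi^4}{45m^4}\nu^2\le0.43\,\nu^2.$$

Hence $Q\ge0.65\,\nu^2$, which proves the lower bound.

Finally, $\hat w_j=(1-4/(jm)^2)\hat v_j$, and this multiplier lies in $[5/9,1]$. Since $w$ and $w_t$ are bounded, the last assertions follow. ∎

By (5), the open sets $\{a:W(t,a)<0\}$ increase with $t$. None of them is all of $\mathbb T$, since $\langle w\rangle=0$. The complement $E$ of their union is therefore compact and nonempty. Since $W/J$ decreases strictly,

$$E=\{a:W(t,a)>0\text{ for all }t\ge0\}.$$

Whenever $W(t,a)>0$, we have $W(s,a)>0$ on $[0,t]$, and (5) gives

$$J(t,a)=\frac{W(t,a)}{W(0,a)}\exp\int_0^t\Big(W+\frac QW\Big)ds.\tag{6}$$

**Lemma 5.**

1. *If $I$ is a compact interval disjoint from $E$, then $|\chi(t,I)|\to0$, and $J(t,a)\to0$ for each $a\in I$.*
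2. *If $a\in E$, then $W(t,a)\ge c\,\nu(t)^3$ for all $t\ge0$.*
3. *If $g(t)\not\rightharpoonup0$, then $\limsup\nu>0$, the set $E$ is finite, and $J(\cdot,a)$ is unbounded for each $a\in E$.*

*Proof.* 1. By compactness, there are $T$ and $\delta>0$ such that $Z=-W/J\ge\delta$ on $I$ at time $T$. By (5), $\dot Z\ge Z^2J$. Hence $\int_T^\infty J\,dt\le1/\delta$ on $I$. Both $J(t,a)$ and $|\chi(t,I)|=\int_IJ\,da$ are thus integrable in time and have bounded logarithmic derivative. So both tend to zero.

2. On $E$ we have $W>0$ and $\dot W\le CW-\nu^2/2$. Therefore

$$W(t,a)\ge\frac12\int_0^\infty e^{-Cs}\nu(t+s)^2\,ds\ge c\,\nu(t)^3,$$

because $\nu$ is bounded and Lipschitz.

3. If $\nu\to0$, then $G\to0$ in $L^2$ and $g=G_{\theta\theta}+4G\rightharpoonup0$. So there are $t_i\to\infty$ with $\inf_i\nu(t_i)>0$. Since $\nu$ is Lipschitz, $\int_0^\infty\nu\,dt=\infty$.

By part 2, $W(t_i,\cdot)\ge\delta$ on $E$ for some $\delta>0$. Also $W+Q/W\ge2\sqrt Q\ge\nu$ on $E$. So (6) gives $\inf_EJ(t_i,\cdot)\to\infty$. Since $\int_{\mathbb T}J\,da=L$, the set $E$ has measure zero.

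Between any two points of $E$ there is consequently a label outside $E$, where $W$ is eventually negative. The function $w$ is $\|g_0\|_\infty$-Lipschitz in $\theta$. For large $i$, the images at time $t_i$ of the two points are therefore at least $\delta/\|g_0\|_\infty$ apart. Thus $E$ is finite. ∎

## 3. The motion of sectors is a gradient flow

Fix $q\in\mathbb R^N$ and let $\Delta=\{\ell\in[0,\infty)^N:\sum\ell_j=L\}$. Extend $q$ and $\ell$ periodically in $j$. Set $x_0=0$ and $x_j-x_{j-1}=\ell_j$, and let $h_\ell$ equal $q_j$ on $(x_{j-1},x_j)$. In this section $G=K*h_\ell$ and $v=G'$.

The widths of a step solution satisfy

$$\dot\ell=F(\ell),\qquad F_j(\ell)=2G(x_j)-2G(x_{j-1}).$$

The formula

$$G(x_j)=\sum_{i=j-N+1}^jq_i\int_{x_{i-1}}^{x_i}K(x_j-y)\,dy$$

uses $K$ only on $[0,L]$. Hence $F$ extends analytically to the hyperplane containing $\Delta$. The field $F$ is tangent to every face of $\Delta$, and $q\cdot F=0$ by conservation of the mean. Adding a constant to all the $q_j$ does not change $F$.

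For the rest of this section, let $N=2n$ and $\sigma_j=(-1)^j$. Assume that $\sigma_jq_j>0$ and $\ell_j>0$ for all $j$. Put

$$s_j=\sin\ell_j,\quad c_j=\cos\ell_j,\quad z_j=\cot\ell_j,\quad \mu_j=q_{j+1}-q_j,\quad v_j=v(x_j).$$

Because $L<\pi$,

$$\kappa_j:=z_j+z_{j+1}=\frac{\sin(\ell_j+\ell_{j+1})}{s_js_{j+1}}>0.$$

Define a function $\Phi$, and a symmetric operator $M=M(\ell)$ on $N$-periodic sequences, by

$$\Phi=\frac12\sum_{j=1}^N\mu_j\log(z_j+z_{j+1}),\qquad (M\xi)_j=s_jc_j\xi_j-\frac{\xi_{j-1}+\xi_j}{2\kappa_{j-1}}-\frac{\xi_j+\xi_{j+1}}{2\kappa_j}.$$

The next lemma is a kind of discrete Wirtinger inequality. Its proof by deformation follows the method that Izmestiev [Iz] used for a related matrix.

**Lemma 6.** *$M$ has one negative eigenvalue and $N-1$ positive eigenvalues.*

*Proof.* Regard $M\xi=0$ as a three-term recurrence on $\mathbb Z$. Its solution space is two-dimensional. Let $u_j=e^{i(x_{j-1}+x_j)}/s_j$. Then

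$$u_j=e^{2ix_j}(z_j-i),\qquad u_{j+1}=e^{2ix_j}(z_{j+1}+i),\qquad s_jc_ju_j=\tfrac12(e^{2ix_{j-1}}+e^{2ix_j}).$$

So $(u_j+u_{j+1})/\kappa_j=e^{2ix_j}$, and $u$ solves the recurrence.

The ratio $u_{j+1}/u_j$ has argument $\ell_j+\ell_{j+1}\in(0,\pi)$, so $u$ and $\bar u$ form a basis of solutions. The shift $j\mapsto j+N$ multiplies them by $e^{\pm2iL}\ne1$. There is thus no nonzero periodic solution, and $M$ is invertible.

The signature of $M$ is therefore constant on the interior of $\Delta$. When all $\ell_j=L/N$, the matrix is circulant, with eigenvalues

$$\tan(L/N)\big(\cos^2(L/N)-\cos^2(\pi r/N)\big),\qquad 0\le r<N.$$

This is negative for $r=0$ and positive otherwise. ∎

**Proposition 7.** *Along $\dot\ell=F(\ell)$ we have*

$$M\dot z=\nabla_z\Phi.\tag{7}$$

*The form $M$ is positive definite on the $M$-orthogonal complement $P^\perp$ of $P=\operatorname{span}(z,\sigma)$, and $\mathbb R^N=P\oplus P^\perp$. Finally, $\dot\Phi>0$ wherever $F\ne0$.*

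*Proof.* On the $j$th sector $v''+4v=0$. So $v=d_1\cos2y+d_2\sin2y$, where $y$ is measured from the midpoint. Then $F_j=2d_1s_j$, $v_j=d_1c_j+d_2s_j$ and $v_{j-1}=d_1c_j-d_2s_j$. With $b_j=F_j/s_j^2=-\dot z_j$, we obtain

$$v_{j-1}+v_j=z_jF_j=s_jc_jb_j,\qquad v'(x_j-)=2z_jv_j-b_j,\qquad v'(x_{j-1}+)=b_j-2z_jv_{j-1}.\tag{8}$$

The jump of $v'=h_\ell-4G$ at $x_j$ is $\mu_j$. Hence

$$2\kappa_jv_j=b_j+b_{j+1}-\mu_j.\tag{9}$$

Substituting (9) into the first identity of (8) gives

$$(Mb)_j=-\frac12\Big(\frac{\mu_{j-1}}{\kappa_{j-1}}+\frac{\mu_j}{\kappa_j}\Big)=-\partial_{z_j}\Phi,$$

which is (7).

The vectors $z$ and $\sigma$ are independent, because $\kappa_j>0$. From the definition of $M$,

$$(Mz)_j=-s_j^2,\qquad(M\sigma)_j=\sigma_js_jc_j.\tag{10}$$

Put $A=\sum\sigma_js_j^2$ and $B=\sum s_jc_j$. The Gram matrix of $M$ in the basis $(z,\sigma)$ is

$$\begin{pmatrix}-B&-A\\-A&B\end{pmatrix}.$$

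By Lemma 6, $M$ is positive definite on a hyperplane, so it cannot vanish identically on the plane $P$. Thus the determinant $-(A^2+B^2)$ is negative, and $P$ has signature $(1,1)$. It follows that $\mathbb R^N=P\oplus P^\perp$ and that $M$ is positive definite on $P^\perp$.

Now $z\cdot\nabla\Phi=\frac12\sum\mu_j=0$ and $\sigma\cdot\nabla\Phi=0$. By (7), $\dot z\in P^\perp$. Hence $\dot\Phi=\dot z\cdot M\dot z>0$ unless $\dot z=0$. ∎

Let $\Sigma=\{\ell:\ \ell_j>0,\ \sum\ell_j=L,\ q\cdot\ell=0\}$. It is an open subset of an affine space of dimension $2n-2$, and $F$ is tangent to it.

**Proposition 8.** *$F$ has exactly one zero $\ell^*$ in $\Sigma$. It is given by (2), and there $v_j=\sigma_jV$ and $2G(x_j)=\Omega$. The linearization of $F|_\Sigma$ at $\ell^*$ is diagonalizable, with $n-1$ positive and $n-1$ negative eigenvalues.*

*Proof. Form of the zeros.* By (7) and Lemma 6, $F=0$ if and only if $\nabla\Phi=0$. This means that $\mu_j=-2V\sigma_j\kappa_j$ for some constant $V$, which is positive since $\sigma_j\mu_j<0$. Equivalently, $q_j-2V\sigma_jz_j$ is independent of $j$. Calling this constant $2\Omega$ gives (2). Then (9) gives $v_j=\sigma_jV$, and (8) gives $4G(x_j)=q_j-v'(x_j-)=2\Omega$.

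*Existence and uniqueness.* With $\rho=1/(2V)$ and $r=\Omega/V$, formula (2) reads

$$\ell_j=\operatorname{arccot}(\rho|q_j|-r\sigma_j)\in(0,\pi).$$

Consider this expression for all $\rho\ge0$ and $r\in\mathbb R$, and put $S=\sum\ell_j$ and $U=\sum q_j\ell_j$. We must solve $S=L$, $U=0$.

We have $U_r=\sum|q_j|s_j^2>0$, and $U$ has opposite signs as $r\to\pm\infty$. So $U=0$ defines an analytic curve $r=r(\rho)$. Using $\rho|q_j|=z_j+r\sigma_j$, we compute

$$\rho U_r=-\rho S_\rho=B+rA,\qquad S_r=A,\qquad\rho^2U_\rho=A-2rB-r^2A.$$

Along the curve, for $\rho>0$,

$$\frac{dS}{d\rho}=\frac{S_\rho U_r-S_rU_\rho}{U_r}=-\frac{A^2+B^2}{\rho^2U_r}\le0.$$

At $\rho=0$ we have $S=n\pi>L$. For each $\rho$, all indices of one parity satisfy $z_j\ge\rho|q_j|$. Together with $U=0$, this forces $S\to0$ as $\rho\to\infty$. Being analytic, nonincreasing and nonconstant, $S$ is strictly decreasing along the curve. It takes the value $L$ exactly once.

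*Linearization.* In the coordinates $z$, the tangent space of $\Sigma$ at $\ell^*$ is

$$\Big\{\xi:\ \sum s_j^2\xi_j=\sum q_js_j^2\xi_j=0\Big\}.$$

By (2) and (10), this is $P^\perp$. By (7), the linearization is $M^{-1}H$, where $H$ is the Hessian of $\Phi$:

$$\xi\cdot H\xi=V\sum_j\frac{\sigma_jy_j^2}{\kappa_j},\qquad y_j=\xi_j+\xi_{j+1}.$$

We have $H\xi=0$ exactly when $y_j/\kappa_j$ is independent of $j$, that is, when $\xi\in P$. So $M^{-1}H$ preserves $P^\perp$, and it is self-adjoint there for the inner product $M$.

The vector $y$ ranges over the hyperplane $\sigma\cdot y=0$. This hyperplane contains an $(n-1)$-dimensional space supported on even indices, where the form is positive definite. It contains another supported on odd indices, where the form is negative definite. Hence $H$ has signature $(n-1,n-1)$ on $P^\perp$, and the claim follows. ∎

## 4. Proof of Theorem 1

**Case (I).** Given $\delta>0$, choose a step function $f$ with $\|g_0-f\|_\infty\le\delta$. The functions $f\circ\chi(t)^{-1}$ are bounded in $BV$, and they are uniformly within $\delta$ of $g(t)$. So the orbit of $g$ is totally bounded in $L^1$. Weak convergence is therefore strong in $L^1$, and by boundedness it is strong in every $L^p$ with $p<\infty$.

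**Case (II).** By Lemma 5, $\{a:J(t,a)\not\to0\}=E$ is finite and nonempty.

*Step 1: approximation by steps.* Choose labels $p_0<p_1<\dots<p_{2n}=p_0+L$ with $p_{2i-2}=a_i$. The labels with odd index lie outside $E$. Set

$$x_j(t)=\chi(t,p_j),\qquad \ell_j(t)=x_j(t)-x_{j-1}(t),\qquad \varepsilon(t)=\|g(t,\cdot+x_0(t))-h_{\ell(t)}\|_{L^1},$$

with $q$ as in the theorem. Let $\varpi(r)$ be the supremum of $|g_0(a_i\pm y)-g_0(a_i\pm)|$ over all $i$, both signs and $0<y<r$. For small $r$,

$$\varepsilon(t)\le L\varpi(r)+2\|g_0\|_\infty\,\big|\chi\big(t,\{a:\operatorname{dist}(a,E)\ge r\}\big)\big|.\tag{11}$$

Let $t\to\infty$, using Lemma 5(1), and then let $r\to0$. We obtain $\varepsilon(t)\to0$.

*Step 2: no sector collapses.* For large $t$, $W(t,p_j)$ is negative for odd $j$ and at least $c\nu(t)^3$ for even $j$. Since $w_\theta=g$,

$$|W(t,p_j)-W(t,p_{j-1})-q_j\ell_j(t)|\le\varepsilon(t).\tag{12}$$

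Therefore

$$\sigma_jq_j\ell_j(t)\ge c\nu(t)^3-\varepsilon(t).\tag{13}$$

As $\limsup\nu>0$, we conclude that $\sigma_jq_j>0$ for every $j$. These are the asserted inequalities on the one-sided limits.

At each time, some $\ell_j$ is at least $L/(2n)$. By (12), $\|w(t)\|_\infty$ is thus bounded below for large $t$. Since $w$ is uniformly Lipschitz and $\langle w^2\rangle\le\nu^2$, it follows that $\liminf\nu>0$. Returning to (13), we get $\liminf\ell_j>0$ for every $j$.

*Step 3: convergence.* By (3) and conservation of the mean,

$$\dot\ell=F(\ell)+O(\varepsilon),\qquad q\cdot\ell=O(\varepsilon).\tag{14}$$

By Step 2, the set $\Lambda$ of limit points of $\ell(t)$ is a nonempty compact subset of $\Sigma$. Applying Arzelà–Ascoli to time translates of (14) shows that each point of $\Lambda$ lies on a complete orbit of $F$ contained in $\Lambda$.

At any point where $\Phi|_\Lambda$ is maximal or minimal, the derivative of $\Phi$ along this orbit vanishes. By Propositions 7 and 8, such a point equals $\ell^*$. Hence $\Phi$ is constant on $\Lambda$. Every point of $\Lambda$ is then a maximum point, so $\Lambda=\{\ell^*\}$.

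Thus $g(t,\cdot+x_0(t))\to h_{\ell^*}$ in $L^1$, and hence in every $L^p$ with $p<\infty$. By (3) and Proposition 8, $\dot x_0=2G(t,x_0)\to\Omega$. ∎

## 5. Proof of Theorem 2

### (a) Exponential convergence

We keep the notation of Section 4 and first show that $\varepsilon$ decays exponentially. For $a\in(p_{j-1},p_j)$ and $\theta=\chi(t,a)$, let

$$R=\log\frac{\sin(\theta-x_{j-1})}{\sin(x_j-\theta)}.$$

Then

$$\dot R=2\cot(\theta-x_{j-1})\int_{x_{j-1}}^\theta v-2\cot(x_j-\theta)\int_\theta^{x_j}v.$$

Let $\tilde v=K'*h_{\ell(t)}(\cdot-x_0)$. By (3), and because $y\cot y$ is bounded on $(0,L]$, replacing $v$ by $\tilde v$ changes $\dot R$ by $O(\varepsilon)$, uniformly in $a$. As in (8), $2\cot(y-x)\int_x^y\tilde v=\tilde v(x)+\tilde v(y)$ for $x<y$ in one closed sector. Hence, uniformly in $a$,

$$\dot R=\tilde v(x_{j-1})-\tilde v(x_j)+O(\varepsilon)=-2\sigma_jV+o(1).$$

Fix $T$ such that $-\sigma_j\dot R\ge V$ for $t\ge T$. If $\operatorname{dist}(a,E)\ge r$, then $-\sigma_jR(T)\ge\log r-C$, because $\chi(T)$ is bi-Lipschitz. So for $t\ge T$, the particle lies within $Cr^{-1}e^{-Vt}$ of the odd-indexed endpoint of its sector. By (11),

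$$\varepsilon(t)\le Cr^\alpha+Cr^{-1}e^{-Vt}.$$

Taking $r=e^{-Vt/2}$ gives $\varepsilon(t)\le Ce^{-\gamma t}$ for some $\gamma>0$.

Next let $\xi(t)$ be the Euclidean projection of $\ell(t)-\ell^*$ onto the tangent space of $\Sigma$. Let $D$ be the linearization of $F|_\Sigma$ at $\ell^*$. By (14),

$$\ell-\ell^*=\xi+O(\varepsilon),\qquad\dot\xi=D\xi+f,\qquad|f|\le C(|\xi|^2+\varepsilon),\qquad\xi\to0.$$

If $n=1$, then $\xi=0$. Otherwise, by Proposition 8, we may decrease $\gamma$ so that all eigenvalues of $D$ have modulus at least $2\gamma$. Integrate the stable components forward from a time $T$ and the unstable components backward from infinity. With $C$ independent of $T$,

$$|\xi(t)|\le Ce^{-2\gamma(t-T)}|\xi(T)|+C\int_T^\infty e^{-2\gamma|t-s|}|f(s)|\,ds\qquad(t\ge T).$$

For $\lambda\ge1$, the weight $\phi(t)=\min(e^{\gamma t},\lambda)$ satisfies $\phi(t)\le e^{\gamma|t-s|}\phi(s)$. So the finite number $X=\sup_{t\ge T}\phi|\xi|$ obeys

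$$X\le C_T+C\Big(\sup_{t\ge T}|\xi|\Big)X,$$

with constants independent of $\lambda$. Choose $T$ large enough to absorb the last term, and let $\lambda\to\infty$. We obtain $|\ell(t)-\ell^*|\le Ce^{-\gamma t}$.

By (3), $\dot x_0=\Omega+O(e^{-\gamma t})$, so $x_0=\Omega t+\beta_0+O(e^{-\gamma t})$. A step function is Lipschitz in $L^1$ as a function of its jump positions, and (a) follows. ∎

### (b) Algebraic homogenization

Fix $t\ge1$. Let $\eta=\max w(t,\cdot)>0$ be attained at $\theta_0$, so that $g(t,\theta_0)=0$. Let $\theta_1>\theta_0$ be the first point where $w=\eta/2$, and let $I=\chi(t)^{-1}([\theta_0,\theta_1])$.

For $a\in I$ and $0\le s\le t$, we have $W(s,a)>0$. By Lemma 4,

$$\dot W=W^2+2kW-Q\le W^2+2kW-k^2\le2W^2.$$

Hence $1/W(s,a)\le2/\eta+2(t-s)$, and $\int_0^tW\,ds\ge\frac12\log(1+\eta t)$. By (6), $J(t,\cdot)\ge c\eta^{3/2}t^{1/2}$ on $I$. Therefore $|I|\le C\eta^{-3/2}t^{-1/2}$.

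Since $g_0$ vanishes at an endpoint of $I$,

$$\frac\eta2\le\int_{\theta_0}^{\theta_1}|g|\le C|I|^\alpha.$$

This gives $\eta\le Ct^{-\alpha/(2+3\alpha)}$. Also $\|w\|_{L^1}\le2L\eta$, because $\langle w\rangle=0$.

The increasing lift of $\chi(t)^{-1}$ satisfies $\int_0^L(\chi^{-1}(\theta+y)-\chi^{-1}(\theta))\,d\theta=Ly$. By Jensen's inequality, $\|g(t,\cdot+y)-g(t)\|_{L^1}\le Cy^\alpha$ for $y>0$. Comparing $g$ with its average $(w(\cdot+\delta)-w)/\delta$ yields

$$\|g(t)\|_{L^1}\le C\delta^\alpha+4L\eta/\delta.$$

The choice $\delta=\eta^{1/(1+\alpha)}$ proves the upper bound.

For the lower bound, (3) gives

$$\frac d{dt}\|g\|_{L^1}=\frac d{dt}\int|g_0|J\,da=2\int v|g|\,d\theta\ge-C\|g\|_{L^1}^2.$$

Integrating proves the claim. ∎

## 6. Proof of Theorem 3

**(a)** If $\operatorname{ess\,inf}|g_0-\bar g|>0$, transport prevents strong convergence to $\bar g$. By Theorem 1, the limit is nonconstant. This condition is open in the uniform norm.

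It is also dense. Step functions are dense among regulated functions, and for a fixed partition into at least two intervals, each equation $q_j=\bar g$ defines a proper hyperplane in the space of values.

**(b)** Let $F$ be the field of Section 3 for the given list of values. Cut it off outside a neighbourhood of $\Delta$, so that its time-one map $\Psi$ is a diffeomorphism of the hyperplane containing $\Delta$.

For almost every initial $\ell$, the mean differs from all the values. Case (II) then holds, and Theorem 2(a) applies. The points $a_i$ are jumps of $g_0$, and the $2n$ sectors adjacent to them are distinct, by the sign conditions in Theorem 1. By Section 4 and Lemma 5(1), the widths of these sectors converge to the numbers (2), and all other widths tend to zero.

So the vector of widths converges to a zero of $F$ on a face of $\Delta$. On that face, $F$ is the field of the remaining $2n$ sectors. If $n\ge2$, Proposition 8 shows that the limit belongs to

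$$\mathcal Z=\{\ell\in\Delta:\ F(\ell)=0,\ DF(\ell)\text{ has a positive eigenvalue}\}.$$

We finish with a standard use of the centre-stable manifold theorem [Sh, Theorem III.7]. Suppose that the derivative of a smooth diffeomorphism at a fixed point has an eigenvalue of modulus greater than one. Then the fixed point has an open neighbourhood such that all points whose forward iterates remain in it lie on a $C^1$ disc of positive codimension.

Countably many such neighbourhoods cover $\mathcal Z$. An orbit of $\Psi$ that converges to a point of $\mathcal Z$ eventually remains in one of them. Its initial point therefore lies in a countable union of preimages of null sets under iterates of $\Psi$, and this union is null. Hence $n=1$ for almost every initial $\ell$. ∎

## References

[AS] T. Alazard and A. R. Said, *Generic small-scale creation in the two-dimensional Euler equation*, arXiv:2603.13079.

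[CFQ] D. Cao, J. Fan and G. Qin, *Gradient growth and relaxation to jump profiles for 3-fold symmetric scale-invariant Euler flows*, arXiv:2608.16755.

[EJ1] T. M. Elgindi and I.-J. Jeong, *Symmetries and critical phenomena in fluids*, Comm. Pure Appl. Math. 73 (2020); arXiv:1610.09701.

[EJ2] T. M. Elgindi and I.-J. Jeong, *On singular vortex patches, II: long-time dynamics*, Trans. Amer. Math. Soc. 373 (2020); arXiv:1909.13555.

[EMS] T. M. Elgindi, R. W. Murray and A. R. Said, *On the long-time behavior of scale-invariant solutions to the 2d Euler equation and applications*, Ann. Sci. Éc. Norm. Supér. (4) 58 (2025), 943–970. Statements are quoted from arXiv:2211.08418.

[Iz] I. Izmestiev, *A general discrete Wirtinger inequality and spectra of discrete Laplacians*, arXiv:1502.03186.

[Sh] M. Shub, *Global Stability of Dynamical Systems*, Springer, 1987.

[Su] I. Suleiman, *Dense orbits for scale-invariant rotationally symmetric solutions of the 2D Euler equations*, arXiv:2609.20674.
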